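\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Which scale-free Ricci-inverse models can bypass the no-go theorem?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ricci-inverse gravity aims to explain cosmic acceleration without a new dimensional constant. From numerical examples, Das, Johnson and Shankaranarayanan concluded that neither $f(R,A)$ models (Class I) nor ${\cal F}(R,A^{\mu\nu}A_{\mu\nu})$ models (Class II) can pass from deceleration to acceleration. We decide the question analytically for the scale-free Lagrangians of both classes, with radiation as well as matter. In Class I, a sum rule forces the Friedmann equation to degenerate between the radiation and matter eras, and almost no solution crosses the degenerate point. This applies also to the models later proposed as counterexamples. If the degeneracy is moved to a very early scale factor $a_i$, perturbations are amplified by a factor exponential in $a_{\rm eq}/a_i$. In Class II, the no-go statement is false. We give an algebraic Lagrangian whose solutions pass from radiation, through an arbitrarily long matter era, to an accelerated attractor, and this evolution persists under small changes of the initial data. More generally, a scale-free model built from $R$ and the trace of the $n$th power of the anticurvature tensor can have such a history if and only if $n$ is even.
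\end{abstract}

\section{Introduction}

The expansion of the Universe decelerated during the radiation and matter eras and is accelerating today \cite{SN}. In general relativity (GR), this requires a cosmological constant or another form of dark energy. Most geometric alternatives, such as $f(R)$ gravity \cite{DFT}, contain a curvature scale that must be set by hand to the present Hubble scale.

Amendola, Giani and Laverda \cite{AGL} proposed to avoid such a scale by using the anticurvature tensor $A^{\mu\nu}$, the inverse of the Ricci tensor, and its trace $A$. They also found an obstruction. Between matter domination and acceleration, $A$ passes through both zero and infinity, so no Lagrangian containing a term proportional to a power of $A$ can describe the transition. As possible escapes they suggested non-polynomial functions of $RA$ and functions of $A^{\mu\nu}A_{\mu\nu}$. Obstructions to inflation were found in Ref.~\cite{Do}.

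Das, Johnson and Shankaranarayanan \cite{DJS} examined the two suggestions, which they called Class I and Class II. They integrated several scale-free examples numerically and concluded that neither class bypasses the no-go theorem. Scomparin \cite{Sco} then gave a rational Class I model that is free of poles and, with dust alone, joins deceleration to acceleration. Mou \cite{Mou} removed the poles by using two anticurvature scalars together; the linear, scale-free version of that model only rescales Newton's constant in the Friedmann equations. These works treat particular Lagrangians. They leave open whether any scale-free model in either class can describe the whole sequence of radiation, matter and acceleration.

In this work we answer that question for the background evolution. The answer is no for Class I and yes for Class II. The obstruction that survives the removal of all poles is a zero of the coefficient of the highest derivative in the Friedmann equation. Such zeros are a known source of singularities in $f(R)$ gravity \cite{ABS}, as Mou also notes for Ricci-inverse models, and barriers in phase space occur in other inverse-curvature theories \cite{barriers}. What we add is that a zero is unavoidable throughout Class I and avoidable in Class II.

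Section~\ref{sec:models} sets up the equations and states the main theorem. Sections~\ref{sec:I} and~\ref{sec:II} treat the two classes. Section~\ref{sec:n} extends both results to all powers of the anticurvature tensor, and Section~\ref{sec:concl} discusses their scope. Three appendices contain the longer calculations.

We use the signature $(-,+,+,+)$ and set $8\pi G=1$. A prime denotes $d/dN$, where $N=\ln a$, and $\xi=H'/H$. A subscript $r$ denotes a derivative with respect to the variable $r$ defined below.

\section{Ricci-inverse gravity models}\label{sec:models}

\subsection{Scale-free Lagrangians}

Let $A_n$ be the trace of the $n$th power of $A^\mu{}_\nu$, with $n\ge1$. We consider
\begin{equation}
{\cal S}=\int d^4x\sqrt{-g}\,\Big[\tfrac12L+{\cal L}_m\Big],\qquad L=f(R,A_n).
\end{equation}
Class I is $n=1$, and Class II is $n=2$. Where the Ricci tensor is not invertible, $L$ is defined by continuity if this is possible. The model is \emph{scale-free} if it contains no dimensional constant:
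\begin{equation}\label{scalefree}
f(tR,t^{-n}A_n)=t\,f(R,A_n)\qquad(t>0).
\end{equation}
For $R>0$, this says that $L/R$ is a function of $X_n=R^nA_n$ alone. We assume \eqref{scalefree} throughout. It holds for the Ricci-inverse examples integrated in Refs.~\cite{AGL,DJS,Sco}. Some such restriction is needed, since otherwise both classes contain $R-2\Lambda$.

\subsection{Modified Friedmann equations}

On a Friedmann--Lema\^itre--Robertson--Walker (FLRW) background with spatial curvature $k$, the tensor $R^\mu{}_\nu$ has eigenvalues $\lambda_0,\lambda_1,\lambda_1,\lambda_1$, where
\begin{equation}
\lambda_0=3H^2(1+\xi),\qquad \lambda_1=H^2(3+\xi+2\kappa),\qquad \kappa=\frac{k}{a^2H^2}.
\end{equation}
We work with $H>0$, $\lambda_1>0$ and $r<3$, where
\begin{equation}\label{r}
r=\frac{\lambda_0}{\lambda_1},\qquad\text{so that}\qquad 3+\xi+2\kappa=\frac{6(1+\kappa)}{3-r}.
\end{equation}
For $k=0$, these conditions describe an expanding universe with $w_{\rm eff}=-1-2\xi/3<1$. Table~\ref{tab} lists the relevant values of $r$.

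\begin{table}[h]
\centering
\begin{tabular}{lccc}
\hline
Epoch & $w_{\rm eff}$ & $\xi$ & $r$\\
\hline
Radiation ($R=0$) & $1/3$ & $-2$ & $-3$\\
Matter & $0$ & $-3/2$ & $-1$\\
$A=0$ & $-1/5$ & $-6/5$ & $-1/3$\\
Onset of acceleration & $-1/3$ & $-1$ & $0$\\
Present epoch, as in Ref.~\cite{DJS} & $-2/3$ & $-1/2$ & $3/5$\\
de Sitter & $-1$ & $0$ & $1$\\
\hline
\end{tabular}
\caption{The eigenvalue ratio $r$ in a flat universe.}\label{tab}
\end{table}

By \eqref{scalefree}, the Lagrangian reduces to $L=\lambda_1\ell(r)$. For GR, $\ell=r+3$. Define
\begin{equation}
M=\ell_r,\qquad \Pi=\ell+(3-r)M,\qquad \Omega=\frac{\rho}{3H^2},
\end{equation}
where $\rho(a)$ is the total density of the conserved fluids. Appendix~\ref{app:A} shows that the Friedmann equation is
\begin{equation}\label{Fried}
\Pi'=(3-r)\,\ell_{rr}\,r'=6(\Omega-M)-2\kappa(\ell-rM).
\end{equation}
The spatial equation follows from the Bianchi identity. Given $k$ and $\rho(a)$, the initial data are the values of $r$ and $H$. By a \emph{solution} we mean one for which $r(N)$ is $C^1$ and stays in the open set where $\ell$ is $C^2$.

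For a flat universe with dust and radiation, let $s=\rho_{\rm rad}/\rho$. The equations become
\begin{equation}\label{sys}
M'=(3+\xi)(\Omega-M),\qquad \Omega'=-(3+s+2\xi)\,\Omega,\qquad s'=-s(1-s),
\end{equation}
with $M=M(r)$ and $3+\xi=6/(3-r)$. Thus $1/M$ plays the role of the cosmological Newton constant. For $L=R+\alpha/A$, one has $M=1+\alpha/(1+3r)^2$, and the first equation reproduces Eq.~(21) of Ref.~\cite{AGL}.

We call a solution of \eqref{sys} with $0<s<1$ a \emph{history} if $r\to-3$ as $N\to-\infty$ and $r>0$ at some later time. A history is \emph{robust} if, for every time $N_0$, all solutions with sufficiently close data at $N_0$ also attain $r>0$. A model \emph{bypasses the no-go theorem} if it has a robust history.

\begin{theorem}\label{main}
There is a scale-free model $f(R,A_n)$ that bypasses the no-go theorem if and only if $n$ is even. For even $n$ and any $w_*\in(-1,-1/3)$, there is a model whose robust histories have arbitrarily long matter eras and converge to an attractor with $w_{\rm eff}=w_*$.
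\end{theorem}

\subsection{Degenerate points}

Equation \eqref{Fried} degenerates where $\ell_{rr}=0$. A solution can reach such a point only if the right-hand side vanishes at the same instant; otherwise $r'$ diverges. This does not by itself exclude crossing, since an open family of solutions could be funnelled through the point. The next lemma, proved in Appendix~\ref{app:B}, shows that this never happens, whatever the order of the zero.

\begin{lemma}\label{barrier}
Let $I$ be a maximal open interval on which $\ell$ is $C^2$ and $\ell_{rr}\neq0$. Fix $k$, a continuous $\rho(a)$, and a time $N_0$. The initial data $(r,H)$ with $r\in I$ for which a solution later leaves $I$ form a set of Lebesgue measure zero.
\end{lemma}

To locate the zeros of $\ell_{rr}$, we use
\begin{equation}\label{W}
\varphi=\frac LR=\frac{\ell}{r+3},\qquad W=(r+3)M-\ell=(r+3)^2\varphi_r,\qquad W_r=(r+3)\,\ell_{rr}.
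\end{equation}
For $r>-3$, the function $\varphi$ depends on $r$ only through
\begin{equation}\label{X}
X_n=(r+3)^n\,(r^{-n}+3).
\end{equation}

\section{Class I models}\label{sec:I}

\subsection{A sum rule}

For $n=1$, we have $X_1=10+3(r+1/r)$, which is invariant under $r\to1/r$. Hence $\varphi(r)=\varphi(1/r)$ for $-3<r<-1/3$. Differentiating this identity gives
\begin{equation}\label{mirror}
W(r)=-\Big(\frac{r+3}{1+3r}\Big)^2\,W(1/r).
\end{equation}
The inversion fixes the matter point $r=-1$. It maps the radiation point to $r=-1/3$, which every history must cross.

\begin{theorem}\label{nogo}
In a Class I model with $\ell\in C^2(-3,0)$,
\begin{equation}\label{sum1}
\int_{-3}^{-1}(r+3)\,\ell_{rr}\,dr=0,
\end{equation}
and one of the following holds.
\begin{enumerate}
\item[(i)] $L$ is a constant multiple of $R$ for $-3<r\le-1/3$, and the model has no history.
\item[(ii)] $\ell_{rr}$ changes sign in $(-3,-1)$. There is then an open interval $I$ that meets $(-3,-1)$ and has $\sup I<-1$, such that almost every solution starting in $I$ remains in $I$. This holds for every $k$ and every $\rho(a)$.
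\end{enumerate}
\end{theorem}

\begin{proof}
Setting $r=-1$ in \eqref{mirror} gives $W(-1)=0$. Since $W(-1/3)$ is finite, \eqref{mirror} also gives $W\to0$ as $r\to-3$. Integrating the last identity in \eqref{W} yields \eqref{sum1}, as an improper integral at $-3$. So $\ell_{rr}$ either vanishes identically on $(-3,-1)$ or changes sign there.

In the first case $W\equiv0$, so $\varphi$ equals a constant $c$ on $(-3,-1]$, and by inversion on $(-3,-1/3]$. In this range \eqref{sys} gives $\Omega=c$, and hence $3+s+2\xi=0$. This forces $r\le-1$. No solution enters $(-1,-1/3)$, so there is no history.

In the second case, choose $r_1<r_2$ in $(-3,-1)$ at which $\ell_{rr}$ has opposite signs. Apply Lemma~\ref{barrier} to the maximal interval containing $r_1$.
\end{proof}

As an example, take Scomparin's model \cite{Sco}, $L=R[1+\alpha/(b+RA)]$. It has no poles for $-16<b<-4$. Direct differentiation gives
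\begin{equation}
\ell_{rr}=-6\alpha\,\frac{(r+3)^3+b\,(r^3+3)}{[3r^2+(10+b)r+3]^3}.
\end{equation}
The numerator of the fraction equals $-24b>0$ at $r=-3$ and $8+2b<0$ at $r=-1$. For the value $b\approx-16$ selected in Ref.~\cite{Sco}, it vanishes at $r\approx-7/5$, or $\xi\approx-1.64$. This barrier precedes matter domination, so an evolution that starts in the matter era does not detect it.

\subsection{Moving the barrier to early times}

The position of the barrier depends on $L$. One might try to place it so close to $r=-3$ that it is crossed before nucleosynthesis. The next theorem bounds the cost, uniformly over all Lagrangians. We fix the unit of Newton's constant by $M(-1)=1$. By \eqref{sys}, an accelerating fixed point is a value $r_*>0$ with $M(r_*)=0$ and $\Omega=0$.

\begin{theorem}\label{amp}
Let $0<\eta\le1/3$. Consider a Class I model with $\ell\in C^2[-3+\eta,r_*]$, $\ell_{rr}\ne0$ on $[-3+\eta,r_*)$, $M(-1)=1$ and $M(r_*)=0$, where $r_*>0$. Take a solution of \eqref{sys} with $-3+\eta\le r<r_*$ for $N_0\le N\le N_2$. Suppose that it moves from $r=-5/2$ at $N_1>N_0$ to $r=-3/2$ at $N_2$, with $|r'|\le1$ and $\Omega\ge1/2$ on $[N_1,N_2]$. Then a linear homogeneous perturbation with $\delta r(N_0)=0$ satisfies
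\begin{equation}\label{growth}
\Big|\frac{\delta H}{H}\Big|_{N_2}\ \ge\ \Big[\frac{B(N_1)}{B(N_2)}\Big]^{1/2}\exp\Big(\frac{4}{3\eta}\Big)\,\Big|\frac{\delta H}{H}\Big|_{N_0},\qquad B(N)=\int_{N_0}^N\Omega\,a^3H\,dN .
\end{equation}
\end{theorem}

\begin{proof}
Since $M$ is monotonic and $M(-1)>M(r_*)$, we have $\ell_{rr}<0$ and $M>0$ on $[-3+\eta,r_*)$. As before, $W(-1)=0$. For $-1\le q\le-1/3$,
\[
-W(q)=\int_{-1}^q(r+3)|\ell_{rr}|\,dr\le\tfrac83\,[M(-1)-M(q)]<\tfrac83 .
\]
Equation \eqref{mirror} at $r=-3+\eta$ now gives
\[
\int_{-3+\eta}^{-1}(r+3)|\ell_{rr}|\,dr=W(-3+\eta)<\frac83\,\frac{\eta^2}{(8-3\eta)^2}\le\frac{8\eta^2}{147}.
\]
The window $[-5/2,-3/2]$ has unit length, and $r+3\ge1/2$ on it. The integral of $|\ell_{rr}|$ over the window is therefore less than $\eta^2/9$. Using $|r'|\le1$ and then Jensen's inequality,
\begin{equation}\label{jensen}
\int_{N_1}^{N_2}|\ell_{rr}|^{-1/2}\,dN\ge\int_{-5/2}^{-3/2}|\ell_{rr}|^{-1/2}\,dr>\frac3\eta .
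\end{equation}

Let $V=a^3H$ on the background, so that $V'/V=6/(3-r)$. Put $u=\delta\ln\Omega=-2\,\delta H/H$ and $v=V\delta\Pi$. We linearize $\Pi'=6(\Omega-M)$ and $H'/H=\xi$, using $\delta\Pi=(3-r)\delta M=(3-r)\ell_{rr}\delta r$:
\begin{equation}\label{lin}
v'=6\Omega V\,u,\qquad u'=\frac{12\,v}{V(3-r)^3|\ell_{rr}|}.
\end{equation}
We may take $u(N_0)>0$, and we have $v(N_0)=0$. Both functions are then positive and increasing for $N>N_0$. On $[N_1,N_2]$ we have $r\le-3/2$ only at some times, so let $T\subset[N_1,N_2]$ be the set of times at which $r$ lies in the window. The bound \eqref{jensen} holds with the $N$-integral restricted to $T$. On $T$, the inequality of arithmetic and geometric means gives
\[
(\ln uv)'\ge2\Big[\frac{72\,\Omega}{(3-r)^3|\ell_{rr}|}\Big]^{1/2}\ge\frac{12}{(11/2)^{3/2}}\,|\ell_{rr}|^{-1/2}>\frac89\,|\ell_{rr}|^{-1/2}.
\]
Hence $uv$ grows by at least $e^{8/(3\eta)}$ between $N_1$ and $N_2$. The first equation of \eqref{lin} also gives $v(N_1)\ge6u(N_0)B(N_1)$ and $v(N_2)\le6u(N_2)B(N_2)$. Combining these three bounds proves \eqref{growth}.
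\end{proof}

The conditions on the solution are mild. The standard history has
\[
\Omega=1,\qquad r=-\frac{3(1+s)}{3-s},\qquad r'=\frac{12s(1-s)}{(3-s)^2}\le\frac12 .
\]
It crosses the window for $2/9\le a/a_{\rm eq}\le2$, and for an early $N_0$ the prefactor in \eqref{growth} is about $0.3$. At early times $r+3\simeq3a/a_{\rm eq}$. A model that is free of degenerate points from nucleosynthesis onward ($a/a_{\rm eq}\sim10^{-5}$) therefore amplifies perturbations by a factor of order $e^{40000}$ or more around radiation--matter equality.

\subsection{Can a Class I model bypass the theorem?}

It cannot. A history takes every value in $(-3,0)$, so $\ell$ must be $C^2$ there. Case (i) of Theorem~\ref{nogo} has no history. In case (ii), every history lies in $I$ at some time, and almost every nearby solution never reaches $r=-1$. So no history is robust.

This covers the Class I examples of Ref.~\cite{DJS}, the non-polynomial Lagrangians suggested in Ref.~\cite{AGL}, and the model of Ref.~\cite{Sco}. In case (ii), neither spatial curvature nor an added cosmological constant removes the barrier.

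\section{Class II models}\label{sec:II}

\subsection{Necessary conditions}

For $n=2$, set $\lambda_1=1$ and define
\begin{equation}\label{mx}
D=1+3r^2,\qquad m=\frac{r}{\sqrt D},\qquad x=\frac{m}{r+3},\qquad x_r=\frac{3(1-r^3)}{D^{3/2}(r+3)^2}.
\end{equation}
Then $m^2=1/A_2$ and $X_2=x^{-2}$. On $(-3,1]$, the function $x$ increases from $-\infty$ to its maximum $1/8$.

\begin{proposition}\label{sum2}
In a Class II model,
\begin{equation}
\int_{-3}^0(r+3)\,\ell_{rr}\,dr=\ell(-3),\qquad\int_0^1(r+3)\,\ell_{rr}\,dr=0,
\end{equation}
provided that $\ell$ is $C^2$ near the respective closed interval.
\end{proposition}

\begin{proof}
Near $r=0$, the variable $x$ is a coordinate and $\varphi$ is even in it, so $W(0)=0$. Near $r=1$, the function $x$, and hence $\varphi$, takes equal values at arbitrarily close points on the two sides. Rolle's theorem and continuity give $W(1)=0$. Finally $W(-3)=-\ell(-3)$, and we integrate \eqref{W}.
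\end{proof}

If $L$ vanishes at $R=0$, the first sum rule yields the same alternative as Theorem~\ref{nogo}, with the barrier now in $(-3,0)$. This is the case for every rational Lagrangian that is regular on $[-3,0]$. Indeed, such a Lagrangian is $R$ times a rational function of $X_2$, and $X_2$ has a double zero at $r=-3$. Each of the four Class II Lagrangians of Ref.~\cite{DJS} either vanishes at $R=0$ or is singular at $r=-3$ or $r=0$.

The first sum rule also shows a way out. The term $A_2^{-1/2}$ has the dimension of $R$, and it is smooth and nonzero at $R=0$.

\subsection{Evolution for a concave reduced Lagrangian}

Suppose that $\ell$ is smooth near $[-3,r_*]$, with
\begin{equation}\label{concave}
0<r_*<1,\qquad \ell_{rr}<0\ \text{ on }[-3,r_*],\qquad M(r_*)=0.
\end{equation}
In the variables $(r,\Omega,s)$, the system \eqref{sys} has the fixed points
\[
P_{\rm rad}=(-3,M(-3),1),\qquad P_{\rm mat}=(-1,M(-1),0),\qquad P_{\rm acc}=(r_*,0,0).
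\]

\begin{theorem}\label{dyn}
Assume \eqref{concave}. For every neighbourhood of $P_{\rm mat}$ and every $\Delta N>0$, there is a robust history that tends to $P_{\rm rad}$ as $N\to-\infty$, spends at least $\Delta N$ consecutive $e$-folds in that neighbourhood, and tends to $P_{\rm acc}$ as $N\to+\infty$.
\end{theorem}

\begin{proof}
We work on an open interval containing $[-3,r_*]$ on which $\ell_{rr}<0$. There $M$ is decreasing, and $r'$ has the sign of $M-\Omega$.

\emph{Step 1: two invariant regions.} For $0\le s\le1$, let
\[
U_+=\{r<-3,\ \Omega>M(-3)\},\qquad U_-=\{-1<r<r_*,\ 0<\Omega<M(-1)\}.
\]
In $U_+$, $\Omega$ increases, and $r'<0$ on the boundary $r=-3$. In $U_-$, $\Omega$ decreases, while $r'>0$ at $r=-1$ and $r'<0$ at $r=r_*$. Both regions are therefore forward invariant.

A solution in $U_-$ exists for all later times, and $\Omega$ tends to some $\Omega_\infty<M(-1)$. In the first equation of \eqref{sys}, the coefficient $3+\xi$ is bounded below by a positive constant, so $M\to\Omega_\infty$. Thus $r$ tends to a limit greater than $-1$, and $(\ln\Omega)'$ tends to a negative limit. It follows that $\Omega_\infty=0$ and $r\to r_*$. If $s<1$, the solution converges to $P_{\rm acc}$.

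The sets $Z_\pm$ of data whose solutions eventually lie in $U_\pm$ are open and disjoint.

\emph{Step 2: the radiation point.} The plane $s=1$ is invariant. In this plane, the linearization at $P_{\rm rad}$ is
\[
\delta r'=-\delta r+\frac{\delta\Omega}{\ell_{rr}},\qquad \delta\Omega'=-\frac M3\,\delta r .
\]
It has one positive and one negative eigenvalue. Along the unstable direction, $\delta r$ and $\delta\Omega$ have opposite signs. One unstable branch therefore lies in $U_+$. The other lies in $\{-3<r<r_*,\ 0<\Omega<M(-3)\}$. For $s=1$, the argument of Step 1 applies to this larger region and gives $(r,\Omega)\to(r_*,0)$. So this branch lies in $Z_-$.

The third eigenvalue, that of $1-s$, is $+1$. By the unstable manifold theorem for a hyperbolic fixed point \cite{Perko}, there is a two-dimensional manifold of solutions that tend to $P_{\rm rad}$ as $N\to-\infty$. It meets the plane $s=1$ transversally along the two branches. In this manifold choose a small arc $\gamma(t)$, $0\le t\le1$, with $\gamma(0)\in Z_-$, $\gamma(1)\in Z_+$, and $s<1$ for $0<t<1$. Let $t_0$ be the first parameter for which $\gamma(t)\notin Z_-$. Then $0<t_0<1$, and $\gamma(t_0)$ lies in neither $Z_+$ nor $Z_-$.

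\emph{Step 3: the solution through $\gamma(t_0)$ tends to $P_{\rm mat}$.} Whenever $r<-3$ on this solution, we have $\Omega\le M(-3)<M(r)$, and so $r'>0$. Thus $r$ never falls below the smaller of $-3$ and its initial value.

Suppose that $r$ reaches $-1$ for the first time. Then $r'\ge0$, so $\Omega\le M(-1)$. If the inequality is strict, the solution enters $U_-$, which is excluded. If $\Omega=M(-1)$, then $r'=0$ and $\Omega'=-s\Omega<0$. This gives $r''>0$, which is impossible when $-1$ is reached from below.

Hence $r<-1$ at all times, and the solution is global. Now $(\ln\Omega)'+s=-(3+2\xi)>0$ and $\int^\infty s\,dN<\infty$, so $\Omega$ has a limit in $(0,\infty]$. The function $M$ has the same limit and is bounded, so the limit is finite and $r$ converges. Then $(\ln\Omega)'$ converges, necessarily to zero. This gives $r\to-1$ and $\Omega\to M(-1)$.

\emph{Step 4: conclusion.} For $t<t_0$, the solution through $\gamma(t)$ starts at $P_{\rm rad}$ and ends at $P_{\rm acc}$. It is robust because $Z_-$ is open. As $t\to t_0$, it follows the solution of Step 3 for an arbitrarily long time, by continuous dependence on the data.
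\end{proof}

By the same continuous dependence, any finite stretch of such a history, including all three eras, is followed by an open set of solutions.

\subsection{An explicit model}

It remains to realize \eqref{concave} within Class II. For an integer $p\ge1$ and $0<\beta<1$, define
\begin{equation}\label{model}
L=R-\alpha h,\qquad h=\sum_{j=0}^p\binom pj\frac{(-\beta)^j}{1-2j}\Big(\frac{R^{2j}}{S^{2j-1}}-R\Big),\qquad S=\sqrt{R^2+\frac1{A^{\mu\nu}A_{\mu\nu}}}\ .
\end{equation}
This Lagrangian is scale-free, and it reduces to GR for $\alpha=0$.

It is also analytic in the Ricci tensor near every FLRW value with $\lambda_1>0$, including the onset of acceleration. To see this, write
\[
\frac1{A_2}=\frac{(\det{\rm Ric})^2}{{\rm tr}\,({\rm adj\,Ric})^2},
\]
where adj is the adjugate of the matrix $R^\mu{}_\nu$. The denominator equals $\lambda_1^6D>0$ on FLRW. Moreover $S>0$, because $R$ and $m$ never vanish together.

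\begin{theorem}\label{explicit}
Let $0<r_*<1$ and $0<\beta<1$. For all sufficiently large $p$, there is an $\alpha>0$ for which \eqref{model} satisfies \eqref{concave}. For $0<r_*\le3/5$, one may take $p=5$ and $\beta=0.999$.
\end{theorem}

\begin{proof}
Set $\lambda_1=1$, so that $R=r+3$ and $S^2=R^2+m^2$. Let $Q=1-\beta R^2/S^2$, which is positive. Appendix~\ref{app:C} shows that $h_r(0)=0$ and
\begin{equation}\label{hrr}
h_{rr}=\frac{9Q^p}{S^3D^3}\Big[(1-r^3)^2\Big(1+\frac{2p\beta\,m^2}{(1-\beta)R^2+m^2}\Big)-r^2S^2\Big].
\end{equation}
Since $m^2=r^2/D$, we have $h_{rr}>0$ wherever $r<1$ and
\begin{equation}\label{cond}
2p\beta\ \ge\ K(r):=\frac{S^2\,[(1-\beta)R^2D+r^2]}{(1-r^3)^2}.
\end{equation}
The function $K$ is continuous on $[-3,r_*]$ and independent of $p$. So \eqref{cond} holds there for large $p$. Then $h_r(r_*)>0$, and the choice $\alpha=1/h_r(r_*)$ gives $M(r_*)=1-\alpha h_r(r_*)=0$ and $\ell_{rr}=-\alpha h_{rr}<0$.

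Now take $p=5$ and $\beta=0.999$, so that $2p\beta=9.99$. On $[0,3/5]$ the function $K$ is increasing, and
\[
K(3/5)<\frac{13.2\times0.39}{0.61}<9 .
\]
On $[-3,0]$ we have $S^2<10$ and $R^2\le9$. The inequality $3|r|\le2+|r|^3$ gives $r^2/(1-r^3)^2\le4/9$, and hence $D/(1-r^3)^2\le7/3$. Thus $K<10\,(0.021+4/9)<5$.
\end{proof}

The model \eqref{model} was chosen to keep the proof short. Its behaviour in the radiation and matter eras can be replaced at will.

\begin{corollary}\label{free}
Let $M_0(r)$ be smooth and positive near $[-3,-1]$, with negative derivative. For any $r_*\in(0,1)$, there is a Class II model that satisfies \eqref{concave} and has $M=M_0$ on $[-3,-1]$.
\end{corollary}

\begin{proof}
By \eqref{mx}, $x(-1/2)<-1/8$. So the values that $X_2$ takes on $(-3,-1/2]$ are taken nowhere else in $(-3,1)$. Multiply a model of Theorem~\ref{explicit} by a positive constant so small that $M(-1/2)<M_0(-1)$. For $r<-1/2$, replace $M$ by a smooth function with negative derivative that equals $M_0$ on $[-3,-1]$ and is unchanged near $-1/2$. Integrate from $-1/2$ to obtain $\ell$.

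The quantity $R\sqrt{A_2}=-1/x$ is a smooth coordinate near $[-3,-1/2]$. The new part of $\ell$ therefore comes from a Lagrangian $A_2^{-1/2}\psi(R\sqrt{A_2})$ with $\psi$ smooth, which joins smoothly to the old one.
\end{proof}

\subsection{Can a Class II model bypass the theorem?}

It can. Theorems~\ref{dyn} and~\ref{explicit} with $r_*=3/5$ give solutions that evolve from $\xi=-2$, through an arbitrarily long era near $\xi=-3/2$, to an attractor at $\xi=-1/2$. The last of these transitions is the one that Ref.~\cite{DJS} concluded to be impossible in this class. Any $r_*\in(0,1)$, that is, any $w_*\in(-1,-1/3)$, can be obtained. By the second sum rule of Proposition~\ref{sum2}, a concave $\ell$ cannot extend to $r=1$, so this range is optimal for concave models.

Since the theory has no scale, the length of the matter era is set by an integration constant. A long era requires a small amplitude for the growing mode $a^\nu$. By \eqref{lin}, its exponent at the radiation or matter point satisfies
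\begin{equation}
\nu^2+\frac{6\nu}{3-r}=\frac{72\,M}{(3-r)^3|\ell_{rr}|}.
\end{equation}
Corollary~\ref{free} lets us choose $|\ell_{rr}|/M$ to run linearly from $1/60$ at $r=-3$ to $1/12$ at $r=-1$. Then $\nu=4$ in the radiation era and $\nu=3$ in the matter era, which are the growth rates of $\Omega_\Lambda$ in $\Lambda$CDM. The cosmological Newton constant changes by the factor $e^{0.1}$ between the two eras. The tuning is thus a power law, as for a cosmological constant, in contrast with \eqref{growth}.

\section{The reduced action for higher powers of the anticurvature}\label{sec:n}

The difference between the two classes comes from the turning points of $X_n$. From \eqref{X},
\begin{equation}\label{Xr}
(X_n)_r=3n\,(r+3)^{n-1}\,(1-r^{-n-1}).
\end{equation}
The matter point $r=-1$ is a turning point exactly when $n$ is odd.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n$ be odd, and suppose that the model has a history, so that $\ell\in C^2(-3,0)$. By \eqref{Xr}, $X_n$ increases from zero on $(-3,-1]$ and then decreases to zero at $r_0=-3^{-1/n}\in(-1,0)$. There is therefore a continuous decreasing bijection $\sigma:(-3,-1]\to[-1,r_0)$ with $\varphi(\sigma(r))=\varphi(r)$.

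Applying Rolle's theorem on $[r,\sigma(r)]$ and letting $r\to-1$ gives $W(-1)=0$. Also $\varphi(r)\to\varphi(r_0)$ as $r\to-3$, so $\varphi$ is bounded there.

Suppose that $\ell_{rr}$ neither changes sign nor vanishes identically on $(-3,-1)$. Then $W$ is monotonic and bounded away from zero near $-3$. Since $\varphi_r=W/(r+3)^2$, the function $\varphi$ is unbounded, a contradiction. So the alternative of Theorem~\ref{nogo} holds, with $r_0$ in place of $-1/3$. As in Section~\ref{sec:I}, no history is robust.

Now let $n$ be even. Use \eqref{model} with $S^2=R^2+A_n^{-2/n}$. The Lagrangian is again analytic near the FLRW values, because
\[
A_n^{-2/n}=\frac{(\det{\rm Ric})^2}{[{\rm tr}\,({\rm adj\,Ric})^n]^{2/n}} .
\]
With $D=1+3r^n$ and $m=rD^{-1/n}$, Eq.~\eqref{hrrn} below shows that $h_{rr}>0$ wherever $r<1$ and
\[
6p\beta\ \ge\ \frac{(n+1)\,r^{n-2}D^{2/n}S^2\,[(1-\beta)R^2+m^2]}{(1-r^{n+1})^2}.
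\]
The right-hand side is bounded on $[-3,r_*]$ for every $r_*<1$. For large $p$ and $\alpha=1/h_r(r_*)$, the model therefore satisfies \eqref{concave}, and Theorem~\ref{dyn} applies.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have determined which scale-free families $f(R,A_n)$ admit a robust passage from radiation domination to accelerated expansion. For odd $n$, which includes Class I, none of the models does. The invariant $X_n$ takes the same values before and after matter domination, and this forces the Friedmann equation to degenerate. In Class I, moving the degeneracy to early times produces the exponential instability \eqref{growth}. For even $n$, which includes Class II, explicit algebraic models have the full sequence of eras. They succeed because their Lagrangians do not vanish at $R=0$, which is impossible for a regular rational model.

The results have three limits. First, Theorem~\ref{nogo} allows a set of exceptional solutions of measure zero, and we have not classified them. Second, we do not treat Lagrangians with a dimensional constant (other than an added cosmological constant) or with several anticurvature invariants. Third, all statements concern homogeneous and isotropic solutions, as do the no-go statements of Refs.~\cite{AGL,DJS}. Theories that are nonlinear in the Ricci tensor generically contain ghosts \cite{ghosts}. We make no claim that the Class II models are stable under anisotropic or inhomogeneous perturbations, pass local tests of gravity, or fit distance data.

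\appendix

\section{Derivation of Eq.~\eqref{Fried}}\label{app:A}

Use $N$ as the time coordinate, so that the lapse is $1/H(N)$. The FLRW symmetry can be imposed in the action \cite{Palais}, as in Ref.~\cite{DJS}, and varying the lapse gives the Friedmann equation. The reduced Lagrangian is
\[
\frac{a^3}{H}\Big[\frac12L-\rho(a)\Big].
\]
Let $J=H^2+k/a^2$. Then $\lambda_0=\frac32J'+3J$ and $\lambda_1=\frac12J'+3J$. Since $\partial L/\partial\lambda_0=M$ and $\partial L/\partial\lambda_1=\ell-rM$,
\[
\frac{\partial L}{\partial J'}=\frac\Pi2,\qquad\frac{\partial L}{\partial J}=3(\Pi-2M).
\]
The Euler--Lagrange equation for $J$ is
\[
\Big(\frac{a^3\Pi}{4H}\Big)'=\frac{a^3}{H}\Big[\frac32(\Pi-2M)-\frac{L-2\rho}{4H^2}\Big],
\]
that is,
\[
\Pi'=(3+\xi)\Pi-12M-(3+\xi+2\kappa)\ell+6\Omega .
\]
By \eqref{r}, $(3+\xi+2\kappa)(\Pi-\ell)=6(1+\kappa)M$. Hence $\Pi'=6(\Omega-M)-2\kappa(\Pi-3M)$. This is \eqref{Fried}, because $\Pi-3M=\ell-rM$ and $\Pi_r=(3-r)\ell_{rr}$.

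\section{Proof of Lemma~\ref{barrier}}\label{app:B}

The method of slicing time and comparing volumes is standard for measure-preserving flows; see Ref.~\cite{Aiz}.

On $I$, the map $r\mapsto\Pi$ is a $C^1$ diffeomorphism. We may therefore use the coordinates $(\Pi,y)$, with $y=\ln H^2$, without changing the null sets. The equations are $\Pi'=E$ and $y'=2\xi$, where $E$ is the right-hand side of \eqref{Fried}. This vector field is $C^1$ in $(\Pi,y)$ for $r\in I$, and its divergence is
\[
\frac{E_r}{\Pi_r}+2\frac{\partial\xi}{\partial y}=\frac{2\kappa r-6}{3-r}-2\kappa\Big(\frac6{3-r}-2\Big)=-(3+\xi).
\]
The factor $\ell_{rr}$ has cancelled, so the divergence stays bounded at a degenerate point.

Suppose that a solution first leaves $I$ at time $\tau$, through the endpoint $r_c$. Then $\ell$ is $C^2$ near $r_c$, and $\ell_{rr}(r_c)=0$ because $I$ is maximal. Since $r'$ is finite, $E=0$ at time $\tau$.

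Fix $T>0$ and a compact rectangle ${\cal K}$ in the $(r,y)$ plane whose $r$-range lies in $I\cup\{r_c\}$. Consider the data for which $\tau\le N_0+T$ and the solution stays in ${\cal K}$ until $\tau$. Countably many choices of $r_c$, $T$ and ${\cal K}$ cover all the data in the lemma, so it suffices to show that this set is null.

On $[N_0,N_0+T]\times{\cal K}$, the functions $E$ and $\xi$ are bounded and uniformly continuous, and $r$ is a uniformly continuous function of $\Pi$. Given $\epsilon>0$, we can therefore choose a step $\Delta=T/q$, with $q$ an integer, such that $|E|\le\epsilon$ on every one of these solutions during the last interval of length $\Delta$ before $\tau$.

Let $N_j=N_0+j\Delta$. If $N_j<\tau\le N_{j+1}$, then at time $N_j$ the solution lies in the strip $|\Pi-\Pi(r_c)|\le\epsilon\Delta$. The part of this strip in ${\cal K}$ has area at most $C\epsilon\Delta$. The flow from $N_0$ to $N_j$ is injective, and along orbits in ${\cal K}$ its Jacobian $\exp[-\int(3+\xi)\,dN]$ is bounded below. The corresponding initial data thus lie in a set of area at most $C_1\epsilon\Delta$, with $C_1$ independent of $\epsilon$, $\Delta$ and $j$. Summing over the $q$ values of $j$ gives the bound $C_1\epsilon T$. Since $\epsilon$ is arbitrary, the set is null. \qed

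\section{Derivation of Eq.~\eqref{hrr}}\label{app:C}

Let $n$ be even, and set $\lambda_1=1$, $D=1+3r^n$, $m=rD^{-1/n}$ and $x=m/R$. Then $m^2=A_n^{-2/n}$. For $R>0$, the binomial theorem turns \eqref{model} into
\[
h=R\,\Phi(x),\qquad\Phi(x)=\int_1^{\sqrt{1+x^2}}\Big(1-\frac\beta{t^2}\Big)^pdt .
\]
Since $\Phi(0)=\Phi_x(0)=0$, we have $h_r(0)=0$. With $Q=1-\beta R^2/S^2$,
\[
\Phi_x=Q^p\,\frac mS,\qquad\Phi_{xx}=Q^p\,\frac{R^3}{S^3}\Big(1+\frac{2p\beta\,m^2}{S^2Q}\Big).
\]
Because $R$ is linear in $r$,
\[
h_{rr}=\Phi_{xx}\,\frac{(Rm_r-m)^2}{R^3}+\Phi_x\,m_{rr}.
\]
From $m_r=D^{-1-1/n}$ we obtain
\[
Rm_r-m=3(1-r^{n+1})D^{-1-1/n},\qquad m\,m_{rr}=-3(n+1)\,r^nD^{-2-2/n}.
\]
Using $S^2Q=(1-\beta)R^2+m^2$, we find
\begin{equation}\label{hrrn}
h_{rr}=\frac{Q^p}{S^3D^{2+2/n}}\Big[9(1-r^{n+1})^2\Big(1+\frac{2p\beta\,m^2}{(1-\beta)R^2+m^2}\Big)-3(n+1)\,r^nS^2\Big].
\end{equation}
Both sides are analytic at $r=-3$, so the identity holds there too. For $n=2$, it reduces to \eqref{hrr}.

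\end{document}
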